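\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A Sharp Entropy Condition for Uniform Regularity\\ in the Homogenization of Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove large-scale Lipschitz estimates for the velocity and $L^\infty$ estimates for the pressure, in the interior and at a $C^{1,\alpha}$ boundary, for Stokes systems with bounded measurable oscillating coefficients. Periodicity is replaced by the condition $\int_0^1\log N_A(\eta)\,d\eta<\infty$, where $N_A$ is a covering number of the set of translates of the coefficient matrix. This allows infinitely many frequencies, with no Diophantine condition and no separation of scales. Smooth almost-periodic examples show that no non-integrable bound on $\log N_A$ suffices. The same results hold for second-order elliptic systems.

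\medskip
\noindent{\it Keywords.} Stokes systems; Almost-periodic homogenization; Lipschitz estimates; Metric entropy.

\medskip
\noindent{\it AMS Subject Classifications.} 35B27; 35B65; 76D07.
\end{abstract}

\section{Introduction and Main Results}

This paper determines how much recurrence of the coefficients is needed for uniform gradient and pressure bounds in homogenization. We study the Stokes system
\begin{equation}\label{Stokes}
\left\{\begin{aligned}
-\dv\big(A(x/\e)\nabla u_\e\big)+\nabla p_\e&=F+\dv f,\\
\dv u_\e&=g
\end{aligned}\right.
\end{equation}
in domains of $\R^d$, $d\ge2$, where $\e>0$. Solutions are always weak solutions in $H^1\times L^2$. The coefficient $A(y)$ is a linear map on $\R^{d\times d}$, measurable in $y\in\R^d$ and not necessarily symmetric, such that for some $\mu\in(0,1)$,
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|\qquad\text{for }y\in\R^d,\ \xi\in\R^{d\times d}.
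\end{equation}

Write $A^x=A(\cdot+x)$, $Y=[0,1)^d$, and
\[
\|v\|_E=\Big(\fint_E|v|^2\Big)^{1/2},\qquad
\|v\|_{\beta,t}=\sup_{x\in\R^d}\Big(\fint_{B(x,t)}|v|^\beta\Big)^{1/\beta}.
\]
Let $s=s(d,\mu)\in(2,\infty)$ be the exponent fixed in (\ref{def-s}) below. For $\eta>0$, let $N_A(\eta)$ be the least number of points $x_i\in\R^d$ with the following property: for each $x\in\R^d$ there are $i$ and $z\in Y$ such that
\begin{equation}\label{cover}
\|A^x-A^{x_i+z}\|_{s,1}\le\eta .
\end{equation}
The \emph{entropy} of $A$ is
\[
\cE(A)=\int_0^1\log N_A(\eta)\,d\eta\in[0,\infty].
\]
Fix $q\in(d,\infty)$ and $\alpha=1-\frac dq$. On a set $E$ of size $R$ the data are measured by
\[
\mathcal D_R(E)=\|g\|_{L^\infty(E)}+R^\alpha[g]_{C^{0,\alpha}(E)}+R^\alpha[f]_{C^{0,\alpha}(E)}+R\Big(\fint_E|F|^q\Big)^{1/q}.
\]

Our first result is the interior estimate.

\begin{theorem}\label{T1}
Assume (\ref{ell}) and $\cE(A)<\infty$. Let $(u_\e,p_\e)$ solve (\ref{Stokes}) in $B_R=B(x_0,R)$. Then for $\e\le r<R$,
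\begin{equation}\label{int}
\|\nabla u_\e\|_{B_r}+\Big\|p_\e-\fint_{B_R}p_\e\Big\|_{B_r}
\le Ce^{C\cE(A)}\big\{\|\nabla u_\e\|_{B_R}+\mathcal D_R(B_R)\big\},
\end{equation}
where $C$ depends only on $d$, $\mu$ and $\alpha$.
\end{theorem}

If $A$ is 1-periodic, then $N_A\equiv1$ and $\cE(A)=0$. Thus the main theorem of S.~Gu and Z.~Shen \cite[Theorem 1.1]{GS} belongs to the zero-entropy case of Theorem \ref{T1}. As in that theorem, $A$ need not be continuous.

To reach scales below $\e$, let $N_A^*(\eta)$ be defined as $N_A(\eta)$ is, with (\ref{cover}) replaced by $\|A^x-A^{x_i}\|_{\infty}\le\eta$. Put $\cE^*(A)=\int_0^1\log N^*_A$, so that $\cE(A)\le\cE^*(A)$. We also recall the modulus of almost periodicity from \cite{S15},
\[
\rho_A^*(t)=\sup_{y\in\R^d}\inf_{|z|\le t}\|A^y-A^z\|_\infty .
\]

\begin{corollary}\label{C}
Assume (\ref{ell}). In each of the following cases $\cE(A)$ is finite, with a bound independent of the real matrices $\Lambda$, $\Lambda_j$.
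\begin{enumerate}
\item[(a)] $A(y)=\cA(y,\Lambda y)$, where $\Lambda$ is any $n\times d$ matrix, $\cA(y,w)$ is 1-periodic in $(y,w)$ and measurable in $y$, and $|\cA(y,w)-\cA(y,w')|\le\omega(|w-w'|_\infty)$ for a nondecreasing $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.
\item[(b)] $A(y)=\sum_{n\ge1}\cA_n(\Lambda_1y,\dots,\Lambda_ny)$, where the $\Lambda_j$ are any $d\times d$ matrices, $\cA_n(w_1,\dots,w_n)$ is 1-periodic, and
\[
\|\cA_n\|_\infty+\max_j\|\nabla_{w_j}\cA_n\|_\infty\le a_n,\qquad \sum_{n\ge1} n\log(n+1)\,a_n<\infty .
\]
\item[(c)] $A(y)=\cA(b_1(\Lambda_1y),\dots,b_n(\Lambda_ny))$, where $\cA$ is Lipschitz, the functions $b_j\in L^\infty\cap BV_{\rm loc}(\R^d)$ are 1-periodic, and the $\Lambda_j$ are invertible with $|\Lambda_j^{-1}|\le1$.
\item[(d)] $\int_1^\infty\rho^*_A(t)\,dt/t<\infty$.
\end{enumerate}
The same bound holds for $\cE^*(A)$ in case (b), and in case (a) if $\cA$ does not depend on $y$. Whenever $\cE^*(A)<\infty$, solutions of (\ref{Stokes}) in $B_R$ satisfy, for all $\e,R>0$,
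\begin{equation}\label{pt}
\|\nabla u_\e\|_{L^\infty(B_{R/2})}+\Big\|p_\e-\fint_{B_R}p_\e\Big\|_{L^\infty(B_{R/2})}
\le Ce^{C\cE^*(A)}\big\{\|\nabla u_\e\|_{B_R}+\mathcal D_R(B_R)\big\},
\end{equation}
where $C$ depends only on $d$, $\mu$ and $\alpha$.
\end{corollary}

No further condition on $A$ is needed at the boundary. Let $\psi:\R^{d-1}\to\R$ satisfy
\begin{equation}\label{psi}
\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad\|\nabla\psi\|_\infty+R^\alpha[\nabla\psi]_{C^{0,\alpha}}\le L .
\end{equation}
Put $\Psi(x)=(x',x_d+\psi(x'))$ and
\[
\Omega_t=\Psi\big(\{|x|<t,\ x_d>0\}\big),\qquad\Delta_t=\Psi\big(\{|x|<t,\ x_d=0\}\big).
\]

\begin{theorem}\label{T2}
Assume (\ref{ell}), (\ref{psi}) and $\cE(A)<\infty$. Let $(u_\e,p_\e)$ solve (\ref{Stokes}) in $\Omega_R$, with $u_\e=h$ on $\Delta_R$ for some $h\in C^{1,\alpha}(\overline{\Omega_R};\R^d)$. Then for $\e\le r<R$,
\begin{equation}\label{bdy}
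\begin{aligned}
&\|\nabla u_\e\|_{\Omega_r}+\Big\|p_\e-\fint_{\Omega_R}p_\e\Big\|_{\Omega_r}\\
&\quad\le Ce^{C\cE(A)}\big\{\|\nabla u_\e\|_{\Omega_R}+\mathcal D_R(\Omega_R)+\|\nabla h\|_{L^\infty(\Omega_R)}+R^\alpha[\nabla h]_{C^{0,\alpha}(\Omega_R)}\big\},
\end{aligned}
\end{equation}
where $C$ depends only on $d$, $\mu$, $\alpha$ and $L$. The same is true after any rigid motion of $\Omega_R$. With $\cE^*(A)$ in place of $\cE(A)$, the estimate holds for all $0<r<R$.
\end{theorem}

Both theorems come from an inequality that is valid for every elliptic $A$. Define
\begin{equation}\label{rho}
\rho_A(t)=\sup_{|y|\le2t}\ \inf_{|z|\le t}\|A^y-A^z\|_{s,t}.
\end{equation}
This number records whether new translates of $A$ appear when the scale is doubled. It need not be monotone in $t$.

\begin{theorem}\label{T3}
Assume only (\ref{ell}). Then (\ref{int}) and (\ref{bdy}) hold for all $\e>0$ and $0<r<R$, with $\cE(A)$ replaced by
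\[
\sum_{j\ge0,\ 2^jr\le R}\rho_A(2^jr/\e).
\]
\end{theorem}

The next theorem shows that the entropy condition and condition (d) are optimal, for the velocity as well as for the pressure.

\begin{theorem}\label{T4}
Let $\mathcal H:(0,1]\to[0,\infty)$ be nonincreasing with $\int_0^1\mathcal H=\infty$. There is a smooth, globally Lipschitz, uniformly almost-periodic $A$, satisfying (\ref{ell}) with $\mu=1/2$, such that
\begin{enumerate}
\item[(i)] $\log N_A\le\mathcal H$ on $(0,1]$;
\item[(ii)] along a sequence $\e\to0$ there are solutions of (\ref{Stokes}) in $B_1=B(0,1)$, with $F$, $f$, $g$ equal to zero, for which $\|\nabla u_\e\|_{B_1}$ is bounded, while
\[
\|\nabla u_\e\|_{B_\e}\to\infty\qquad\text{and}\qquad\Big\|p_\e-\fint_{B_1}p_\e\Big\|_{B_\e}\to\infty .
\]
\end{enumerate}
In place of (i) one may require $\rho_A^*(t)\le\varrho(t)$ for $t\ge\sqrt d$, where $\varrho:[1,\infty)\to(0,1]$ is any given function that decreases to $0$ and has $\int_1^\infty\varrho(t)\,dt/t=\infty$.
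\end{theorem}

Uniform Lipschitz estimates for periodic elliptic systems go back to M.~Avellaneda and F.~Lin \cite{AL}. For periodic Stokes systems, the interior estimates of \cite{GS} were extended to the boundary in \cite{GX,GZ}. The closest deterministic results without periodicity concern the elliptic operator $-\dv(A(x/\e)\nabla)$. All of our statements hold for this operator too (Section \ref{S8}), and they compare with earlier work as follows.

S.~N.~Armstrong and Z.~Shen \cite{AS} proved Lipschitz estimates in the interior and for the Dirichlet problem, for H\"older continuous $A$ with $\rho_A^*(t)\le C(\log t)^{-N}$, $N>5/2$; see also \cite{Z}. They asked whether this decay can be weakened substantially, and whether almost periodicity alone is enough. Corollary \ref{C}(d) and Theorem \ref{T4} answer both questions: the threshold is the Dini condition, which on the logarithmic scale means $N>1$.

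W.~Niu, Y.~Wang, Y.~Xu and J.~Zhuge \cite{NWXZ}, using the $W^{1,p}$ estimates of \cite{NZ}, recently proved the interior Lipschitz estimate for $A(y)=\cA(\Lambda y)$, uniformly in $\Lambda$, when $\cA$ is H\"older continuous on a finite-dimensional torus. They mention that their theorem extends to elliptic systems and to the boundary. Their class is contained in case (a). Our results also cover Dini moduli, discontinuous coefficients and infinitely many frequencies, and they require no torus at all.

Z.~Shen, Y.~Xu and J.~Zhuge \cite{SXZ} obtained interior and boundary Lipschitz estimates for series as in (b), with $\Lambda_j=\e_j^{-1}I$ and an additional slow variable. They assume $\sum n^{1+\sigma}a_n<\infty$ for some $\sigma>0$, together with a quantitative separation of the scales $\e_j$. Case (b) needs no relation among the scales. We do not treat Neumann conditions, convergence rates or the growth of correctors, which are also studied in these papers.

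The proof of Theorem \ref{T3} occupies Sections \ref{S2}--\ref{S5}. At each scale $t$ we solve a corrector equation from which the frequencies below $c/t$ have been removed. The error in this equation is band-limited, and Bernstein's inequality bounds it \emph{linearly} by $\rho_A(t)$. We keep this linear dependence in the boundary layer and in the iteration, which is why the final condition is sharp. In Section \ref{S6} we show that $\rho_A>C\eta$ on at most $C(1+\log N_A(\eta))$ dyadic scales, and deduce Theorems \ref{T1} and \ref{T2}. The examples are built in Section \ref{S7}.

Several ingredients are taken from earlier work. Splitting the flux into low and high frequencies, letting the effective matrix depend on the scale, and counting bad scales to get a non-monotone Dini bound all appear in \cite{NWXZ}, where they are carried out by Fourier analysis on the torus. Our corrector equation is a truncated form of the Lippmann--Schwinger equation (see \cite{BL}), and we solve it by the perturbation argument of Meyers \cite{M}. Comparing translates of approximate correctors, and telescoping in the scale, are ideas from \cite{S15,AGK}. Boundary layers were built scale by scale in \cite{FR}. The iteration combines the compactness method of \cite{AL,GS} with the scheme of \cite{ASm,S17}, and pressure averages are telescoped as in \cite{GS}. The subset-sum argument in Section \ref{S6} is modeled on the use of dissociated sets in additive combinatorics \cite{TV}. Slowly varying radial factors, used in Section \ref{S7}, are a known source of unbounded gradients \cite{JMV}.

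A few conventions are used throughout. Matrices carry the Euclidean norm, except that $|A|$ and $|\Lambda_j^{-1}|$ denote operator norms. We write $(\nabla u)_{ki}=\partial_iu^k$ and take divergences row by row. The spectrum of a function is the support of its Fourier transform. A covering argument gives
\begin{equation}\label{mono}
\|v\|_{\beta,t'}\le C_d\|v\|_{\beta,t}\qquad\text{for }t'\ge t/2 .
\end{equation}
Finally, $\rho_A\le2/\mu$ and $\rho_{A(\cdot/\e)}(t)=\rho_A(t/\e)$, and $\rho_A$ is unchanged by a rigid change of coordinates.

\section{Correctors with a frequency cut-off}\label{S2}

In this section we construct approximate correctors in $\R^d$ and estimate them by $\rho_A$. Only (\ref{ell}) is assumed. Constants depend on $d$, $\mu$ and the fixed Fourier multipliers that occur. Let $D=-i\nabla$.

\begin{lemma}\label{L-mult}
Let $b$ be a smooth matrix-valued function with $|\partial^\gamma b(\xi)|\le C_\gamma(1+|\xi|)^{-|\gamma|}$ for all $\gamma$. Let $1<\beta<\infty$, $0<\nu\le1$, and $w(x)=(1+\nu^2|x-x_0|^2)^{-d}$. Then
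\begin{equation}\label{weight}
\|w\,b(D)v\|_{L^\beta}\le\big(\|b(D)\|_{L^\beta\to L^\beta}+C\nu\big)\|wv\|_{L^\beta},
\end{equation}
with $C$ independent of $\nu$ and $x_0$. Moreover, $\|b(tD)v\|_{\beta,t}\le C\|v\|_{\beta,t}$ for all $t>0$.
\end{lemma}

\begin{proof}
The function $P=1/w$ is a polynomial, and $|\partial^\gamma P|\le C\nu^{|\gamma|}P$. Leibniz's rule on the Fourier side gives the finite expansion
\[
b(D)v=b(D)(Pwv)=\sum_\gamma\frac1{\gamma!}(D^\gamma P)\,(\partial^\gamma b)(D)(wv).
\]
Each $(\partial^\gamma b)(D)$ is bounded on $L^\beta$ by Mikhlin's theorem. Multiplying by $w$ we get (\ref{weight}). For fixed $\nu$, the norm $\sup_{x_0}\|wv\|_{L^\beta}$ is equivalent to $\|v\|_{\beta,1}$. This proves the last assertion for $t=1$, and the general case follows by dilation.
\end{proof}

Fix a smooth even function $m$ with $0\le m\le1$, $m=1$ for $|\xi|\le\frac1{18}$, and $m=0$ for $|\xi|\ge\frac19$. Let $S_t=m(tD)$. Then $S_{2t}S_t=S_{2t}$. Since $S_1$ is convolution with a Schwartz function of integral one,
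\begin{equation}\label{S}
\|S_tv\|_\infty\le C\|v\|_{2,t},\qquad\|v-S_tv\|_\infty\le Ct\|\nabla v\|_\infty .
\end{equation}
Suppose that $b$ is smooth away from $0$ and homogeneous of degree $-k$, where $k\in\{0,1\}$, and that $v$ has spectrum in $\{|\xi|\ge\frac1{18t}\}$. We define $b(D)v$ using the symbol $b(\xi)(1-m(4t\xi))$, which equals $b$ near the spectrum. By Lemma \ref{L-mult},
\begin{equation}\label{hom}
\|b(D)v\|_{2,t}\le Ct^k\|v\|_{2,t}.
\end{equation}

For $\xi\ne0$ let $n=\xi/|\xi|$. Define three symbols, acting on matrices $H$, by
\begin{equation}\label{symbols}
\begin{gathered}
\Phi(\xi)H=-i|\xi|^{-1}(I-n\otimes n)Hn,\qquad\Pi(\xi)H=-Hn\cdot n,\\
\Gamma(\xi)H=(I-n\otimes n)H(n\otimes n).
\end{gathered}
\end{equation}
If $H$ has spectrum away from $0$, then $\phi=\Phi(D)H$ satisfies
\begin{equation}\label{const}
\nabla\phi=\Gamma(D)H,\qquad\dv\phi=0,\qquad-\Delta\phi+\nabla\Pi(D)H=-\dv H .
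\end{equation}
Let $\Gamma_t$ be the multiplier with symbol $\Gamma(\xi)(1-m(t\xi))$. Since $\Gamma(\xi)$ is an orthogonal projection, $\|\Gamma_t\|_{L^2\to L^2}\le1$. Put $\lambda=\mu^3$ and $Z=\mathrm{Id}-\lambda A$. By (\ref{ell}),
\[
|Z|\le\kappa:=(1-\mu^4)^{1/2}<1 .
\]

\begin{lemma}\label{L-res}
There is $\beta_0=\beta_0(d,\mu)\in(2,4)$ with the following property. If $\beta\in\{2,\beta_0\}$, $t>0$ and $\|G\|_{\beta,t}<\infty$, then the equation $\tau=Z\Gamma_t\tau+G$ has exactly one solution with $\|\tau\|_{2,t}<\infty$, and $\|\tau\|_{\beta,t}\le C\|G\|_{\beta,t}$.
\end{lemma}

\begin{proof}
By dilation we take $t=1$. Interpolating between $L^2$ and $L^4$, choose $\beta_0>2$ so that $\kappa\|\Gamma_1\|_{L^{\beta_0}\to L^{\beta_0}}<1$. By (\ref{weight}) we can then fix $\nu$ so that $Z\Gamma_1$ is a strict contraction for the norms $\|w\,\cdot\|_{L^\beta}$, $\beta\in\{2,\beta_0\}$, uniformly in $x_0$. This gives uniqueness. It also shows that $\tau=\sum_{k\ge0}(Z\Gamma_1)^kG$ is a solution with $\|w\tau\|_{L^\beta}\le C\|wG\|_{L^\beta}$. Now take the supremum over $x_0$.
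\end{proof}

The exponent in (\ref{cover}) and (\ref{rho}) is defined by
\begin{equation}\label{def-s}
\frac1s+\frac1{\beta_0}=\frac12 .
\end{equation}
Given $M\in\R^{d\times d}$ and $t>0$, let $\tau_t$ be the solution of
\begin{equation}\label{LS}
\tau_t=Z(M+\Gamma_t\tau_t).
\end{equation}
It depends linearly on $M$. Set
\[
\begin{gathered}
H_t=\tau_t-S_t\tau_t,\qquad\phi_t=\Phi(D)H_t,\qquad\pi_t=\lambda^{-1}\Pi(D)H_t,\\
\bar A_tM=\lambda^{-1}\big(M-(S_t\tau_t)(0)\big),\qquad e_t=\lambda^{-1}\big(S_t\tau_t-(S_t\tau_t)(0)\big).
\end{gathered}
\]
Then $\nabla\phi_t=\Gamma_t\tau_t$ and $\dv\phi_t=0$. The two lemmas and (\ref{S}) give
\begin{equation}\label{energy}
\|\nabla\phi_t\|_{\beta_0,t}+\|H_t\|_{2,t}+\|\pi_t\|_{2,t}+|\bar A_tM|\le C|M| .
\end{equation}
Equation (\ref{LS}) says that $\lambda A(M+\nabla\phi_t)=M+\nabla\phi_t-H_t-S_t\tau_t$, that is,
\begin{equation}\label{flux}
A(M+\nabla\phi_t)-\bar A_tM=\lambda^{-1}(\Gamma(D)H_t-H_t)-e_t .
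\end{equation}
Together with (\ref{const}) this yields
\begin{equation}\label{coreq}
\dv\big(A(M+\nabla\phi_t)-\pi_tI+e_t\big)=0\qquad\text{in }\R^d .
\end{equation}

The error $e_t$ is controlled by the following property of band-limited functions.

\begin{lemma}\label{L-B}
If $v:\R^d\to\R$ is bounded and has spectrum in $\{|\xi|\le\frac1{9t}\}$, then
\[
t\|\nabla v\|_\infty\le2\sup_{|y|\le2t}\inf_{|z|\le t}\|v^y-v^z\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix $x$ with $\nabla v(x)\neq0$, and let $y=2t\nabla v(x)/|\nabla v(x)|$. For $|z|\le t$ the vector $a=y-z$ satisfies $|a|\le3t$ and $a\cdot\nabla v(x)\ge t|\nabla v(x)|$. Bernstein's inequality gives
\[
\|(a\cdot\nabla)^2v\|_\infty\le\frac{|a|}{9t}\|a\cdot\nabla v\|_\infty\le t\|\nabla v\|_\infty .
\]
Hence, by Taylor's formula,
\[
\|v^y-v^z\|_\infty\ge v(x+a)-v(x)\ge t|\nabla v(x)|-\tfrac t2\|\nabla v\|_\infty .
\]
Take the infimum over $z$ and then the supremum over $x$.
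\end{proof}

\begin{theorem}\label{T-inc}
For every $t>0$,
\[
t\|\nabla e_t\|_\infty+\|H_{2t}-H_t\|_{2,2t}\le C\rho_A(t)|M| .
\]
\end{theorem}

\begin{proof}
Let $|M|=1$. Since $\Gamma_t$ commutes with translations,
\[
\tau_t^y-\tau_t^z=Z^y\Gamma_t(\tau_t^y-\tau_t^z)+(Z^y-Z^z)(M+\nabla\phi_t)^z .
\]
We apply Lemma \ref{L-res} to $A^y$, and then use H\"older's inequality, (\ref{def-s}) and (\ref{energy}). In view of (\ref{S}) this gives
\[
\|(S_t\tau_t)^y-(S_t\tau_t)^z\|_\infty\le C\|\tau_t^y-\tau_t^z\|_{2,t}\le C\|A^y-A^z\|_{s,t}.
\]
Lemma \ref{L-B}, applied to each entry of $S_t\tau_t$, shows that $t\|\nabla S_t\tau_t\|_\infty\le C\rho_A(t)$. This is the bound for $e_t$.

Next let $v=(S_t-S_{2t})\tau_t=S_t\tau_t-S_{2t}S_t\tau_t$. By (\ref{S}), $\|v\|_\infty\le C\rho_A(t)$. The spectrum of $v$ lies in $\{|\xi|\ge\frac1{36t}\}$. Subtracting the equations (\ref{LS}) at the scales $2t$ and $t$, we find
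\[
\tau_{2t}-\tau_t=Z\Gamma_{2t}(\tau_{2t}-\tau_t)+Z\Gamma(D)v .
\]
Thus $\|\tau_{2t}-\tau_t\|_{2,2t}\le C\rho_A(t)$, by Lemma \ref{L-res} and (\ref{hom}). Since
$H_{2t}-H_t=(\mathrm{Id}-S_{2t})(\tau_{2t}-\tau_t)+v$, the theorem follows.
\end{proof}

\section{Local correctors in balls and half-balls}\label{S3}

In this section we localize the correctors and adapt them to the boundary. Let $U$ be either $\R^d$ or $\{x_d>0\}$. Put $U_t=U\cap B(0,t)$ and $T_t=\partial U\cap B(0,t)$. Conditions on $T_t$ are void when $U=\R^d$.

We say that $A$ \emph{has $(K,\delta)$-correctors in $U_t$} if there is a constant linear map $\bar A$, with $|\bar A|\le K$, such that for each $M\in\R^{d\times d}$ one can find $\phi\in H^1(U_t)$ and $\pi,e\in L^2(U_t)$ satisfying
\begin{gather}
-\dv\big(A(M+\nabla\phi)\big)+\nabla\pi=\dv e\ \text{ in }U_t,\qquad\phi=0\ \text{ on }T_t,\label{c1}\\
\|\nabla\phi\|_{U_t}+\|\pi\|_{U_t}\le K|M|,\label{c2}\\
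t^{-1}\|\phi\|_{U_t}+\|\dv\phi\|_{U_t}+\|e\|_{U_t}\le\delta|M|,\label{c3}
\end{gather}
and, for all $\zeta\in C_0^1(U_t)$,
\begin{equation}\label{c4}
\Big|\fint_{U_t}\zeta\pi\Big|+\Big|\fint_{U_t}\zeta\big(A(M+\nabla\phi)-\bar AM\big)\Big|\le\delta t|M|\,\|\nabla\zeta\|_\infty .
\end{equation}

Let $\psi$ satisfy (\ref{psi}), with $\psi=0$ if $U=\R^d$, and write $\tilde v=v\circ\Psi$. The map $\Psi$ is bi-Lipschitz and $\det\nabla\Psi=1$. Hence $\|\tilde v\|_{2,t}\le C\|v\|_{2,t}$, and a change of variables in the weak formulation gives
\begin{equation}\label{Piola}
\dv\sigma=G\quad\Longrightarrow\quad\dv\big(\tilde\sigma(\nabla\Psi)^{-T}\big)=\tilde G
\end{equation}
for $\sigma,G\in L^2_{\rm loc}$. Also,
\begin{equation}\label{flat}
|\nabla\Psi-I|+|(\nabla\Psi)^{-1}-I|\le2L(t/R)^\alpha\qquad\text{in }U_t .
\end{equation}

\begin{lemma}\label{L-loc}
Let $j\ge0$ be an integer with $2^j\le R$, and put
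\begin{equation}\label{delta}
\delta_j=2^{-j/2}+\sum_{i=0}^j2^{(i-j)/2}\rho_A(2^i)+(2^j/R)^\alpha .
\end{equation}
Then $\tilde A$ has $(C,C\delta_j)$-correctors in $U_{2^j}$, where $C$ depends only on $d$, $\mu$ and $L$.
\end{lemma}

\begin{proof}
Let $t=2^j$ and $|M|=1$. Note that $\delta_j\le C$. We write $H_t=\sum_{i=0}^jk_i$, where $k_0=H_1$ and $k_i=H_{2^i}-H_{2^{i-1}}$. Put $a_0=1$ and $a_i=\rho_A(2^{i-1})$ for $i\ge1$, so that
\[
\sum_{i=0}^j2^{(i-j)/2}a_i\le C\delta_j .
\]
The spectrum of $k_i$ lies in $\{|\xi|\ge2^{-i}/18\}$, and $\|k_i\|_{2,2^i}\le Ca_i$ by (\ref{energy}) and Theorem \ref{T-inc}. By (\ref{hom}), the functions $\chi_i=(\Phi(D)k_i)\circ\Psi$ satisfy
\begin{equation}\label{chi}
2^{-i}\|\chi_i\|_{2,2^i}+\|\nabla\chi_i\|_{2,2^i}\le Ca_i,\qquad\sum_{i=0}^j\chi_i=\tilde\phi_t .
\end{equation}
We cut off each $\chi_i$ at its own scale. Let $\eta_i=(1-2^{-i}x_d)_+$ if $U$ is the half-space, and $\eta_i=0$ otherwise. Define
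\[
\phi=\sum_{i=0}^j(1-\eta_i)\chi_i,\qquad\pi=\tilde\pi_t,\qquad\bar A=\bar A_t .
\]
Then $\phi=0$ on $T_t$, and $\|\phi\|_{U_t}\le C\sum_i2^ia_i\le Ct\delta_j$ by (\ref{mono}).

The slab $U_t\cap\{0<x_d<2^i\}$ is covered by $C2^{(j-i)(d-1)}$ balls of radius $2^i$. Therefore (\ref{chi}) gives $\|\nabla(\eta_i\chi_i)\|_{U_t}\le C2^{(i-j)/2}a_i$. Summing in $i$ and using (\ref{flat}) and (\ref{energy}), we obtain
\begin{equation}\label{close}
\|\nabla\phi-(\nabla\phi_t)\circ\Psi\|_{U_t}\le C\delta_j .
\end{equation}
This and (\ref{energy}) imply (\ref{c2}). Taking the trace gives $\|\dv\phi\|_{U_t}\le C\delta_j$.

Let $\sigma=A(M+\nabla\phi_t)-\pi_tI+e_t$ and
\[
e=\tilde\sigma(\nabla\Psi)^{-T}-\tilde A(M+\nabla\phi)+\pi I .
\]
Equation (\ref{c1}) for $\tilde A$ follows from (\ref{coreq}) and (\ref{Piola}). Since $e_t(0)=0$, Theorem \ref{T-inc} gives $|\tilde e_t|\le C\rho_A(t)\le C\delta_j$ in $U_t$. With (\ref{close}) and (\ref{flat}) we get $\|e\|_{U_t}\le C\delta_j$, which completes (\ref{c3}).

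Finally, let $b$ be a symbol that is homogeneous of degree $0$. Each component of $b(D)k_i$ is the divergence of the corresponding component of $V_i=\nabla\Delta^{-1}b(D)k_i$, and $\|V_i\|_{2,2^i}\le C2^ia_i$ by (\ref{hom}). Changing variables and integrating by parts, we find
\[
\Big|\fint_{U_t}\zeta\,(b(D)H_t)\circ\Psi\Big|\le C\|\nabla\zeta\|_\infty\sum_{i=0}^j2^ia_i\le Ct\delta_j\|\nabla\zeta\|_\infty .
\]
We use this with $b=\Pi$ and with $b=\Gamma-\mathrm{Id}$. Then (\ref{c4}) follows from (\ref{flux}), (\ref{close}), the bound for $\tilde e_t$, and $\|\zeta\|_\infty\le t\|\nabla\zeta\|_\infty$.
\end{proof}

\section{Compactness and iteration}\label{S4}

In this section we bound the velocity and the pressure, assuming that local correctors exist at each scale. Constants depend only on $d$, $\mu$ and $K$.

We use three standard facts. The first is the pressure estimate. If $E=U_t$ or $E=\Omega_t$, and $\nabla p=\dv G+F$ in $E$, then
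\begin{equation}\label{Necas}
\Big\|p-\fint_Ep\Big\|_E\le C\big\{\|G\|_E+t\|F\|_E\big\}.
\end{equation}
Here $C$ depends only on $d$, and also on $L$ if $E=\Omega_t$. This is dual to the solvability of the divergence equation in $H_0^1(E)$, which holds in John domains with a bound depending on the John constant \cite{DRS}.

The second is Caccioppoli's inequality; see \cite{GM} and \cite[Sections 3 and 6]{GS}. If $A$ satisfies (\ref{ell}) and
\begin{equation}\label{w}
-\dv(A\nabla w)+\nabla Q=\dv f\ \text{ in }U_t,\qquad w=0\ \text{ on }T_t,
\end{equation}
then
\begin{equation}\label{Cacc}
\|\nabla w\|_{U_{t/2}}+\Big\|Q-\fint_{U_{t/2}}Q\Big\|_{U_{t/2}}\le C\big\{t^{-1}\|w\|_{U_t}+\|f\|_{U_t}+\|\dv w\|_{U_t}\big\}.
\end{equation}

The third is regularity for constant coefficients \cite{GM}. Suppose $\bar A$ is constant, $\bar A\xi\cdot\xi\ge\mu|\xi|^2$ and $|\bar A|\le K$. If $-\dv(\bar A\nabla v)+\nabla Q=0$ and $\dv v=0$ in $U_{1/2}$, and $v=0$ on $T_{1/2}$, then
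\begin{equation}\label{C2}
\|\nabla^2v\|_{L^\infty(U_{1/4})}\le C\|v\|_{U_{1/2}}.
\end{equation}

Let $\cP$ be the space of divergence-free affine maps $\R^d\to\R^d$ that vanish on $\partial U$.

\begin{lemma}\label{L-step}
There are $\theta\in\{2^{-2},2^{-3},\dots\}$ and $\delta_*>0$, depending only on $d$, $\mu$ and $K$, with the following property. If $A$ satisfies (\ref{ell}) and has $(K,\delta_*)$-correctors in $U_t$, then every solution of (\ref{w}) satisfies
\[
\frac1{\theta t}\min_{\ell\in\cP}\|w-\ell\|_{U_{\theta t}}\le\frac12\Big\{\frac1t\|w\|_{U_t}+\frac1{\delta_*}\big(\|f\|_{U_t}+\|\dv w\|_{U_t}\big)\Big\}.
\]
\end{lemma}

\begin{proof}
By dilation let $t=1$. If $v$ is as in (\ref{C2}), its first-order Taylor polynomial at $0$ belongs to $\cP$. So we can fix $\theta$ such that every such $v$ with $\|v\|_{U_{1/2}}\le2^{d/2}$ satisfies
\begin{equation}\label{theta}
\theta^{-1}\min_{\ell\in\cP}\|v-\ell\|_{U_\theta}\le\tfrac14 .
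\end{equation}

Suppose that no $\delta_*$ works for this $\theta$. Then there are $A_n$ with $(K,1/n)$-correctors in $U_1$, and solutions $(w_n,Q_n)$ with data $f_n$, such that
\[
\|w_n\|_{U_1}\le1,\qquad\|f_n\|_{U_1}+\|\dv w_n\|_{U_1}\le\frac1n,\qquad\theta^{-1}\min_{\ell\in\cP}\|w_n-\ell\|_{U_\theta}>\frac12 .
\]
Normalize $Q_n$ to have mean zero in $U_{1/2}$. By (\ref{Cacc}), after passing to a subsequence, $w_n\to v$ weakly in $H^1(U_{1/2})$ and strongly in $L^2(U_{1/2})$. We may also assume that $Q_n\rightharpoonup Q$ and $A_n\nabla w_n\rightharpoonup\sigma$ in $L^2(U_{1/2})$, and that $\bar A_n\to\bar A$. Then $\dv v=0$, $\dv\sigma=\nabla Q$, $v=0$ on $T_{1/2}$, and $\|v\|_{U_{1/2}}\le2^{d/2}$. Moreover, $v$ violates (\ref{theta}). It therefore suffices to show that $\bar A\xi\cdot\xi\ge\mu|\xi|^2$ and $\sigma=\bar A\nabla v$. We use the div-curl and monotonicity argument of Murat and Tartar; see \cite{T}.

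Fix $M$, and let $(\phi_n,\pi_n,e_n)$ be the corresponding correctors. By (\ref{c2})--(\ref{c4}), $\phi_n\rightharpoonup0$ in $H^1$, while $\pi_n\rightharpoonup0$ and $A_n(M+\nabla\phi_n)\rightharpoonup\bar AM$ in $L^2$. Put
\[
z_n=w_n-Mx-\phi_n,\qquad\Sigma_n=A_n\nabla z_n-(Q_n-\pi_n)I+f_n-e_n .
\]
Then $\dv\Sigma_n=0$ and $\Sigma_n\rightharpoonup\Sigma=\sigma-\bar AM-QI$. Also $z_n\to z=v-Mx$ strongly in $L^2(U_{1/2})$. Hence, for $0\le\zeta\in C_0^1(U_{1/2})$,
\[
\int\zeta\,\Sigma_n\cdot\nabla z_n=-\int\Sigma_n\cdot(z_n\otimes\nabla\zeta)\longrightarrow\int\zeta\,\Sigma\cdot\nabla z .
\]
Since $\dv z_n\to\dv z$ and $f_n-e_n\to0$ strongly in $L^2$, the terms containing the pressures and $f_n-e_n$ converge separately. Thus
\[
\int\zeta(\sigma-\bar AM)\cdot(\nabla v-M)=\lim_{n\to\infty}\int\zeta A_n\nabla z_n\cdot\nabla z_n\ge\mu\int\zeta|\nabla v-M|^2 .
\]
The same computation with $(w_n,Q_n,f_n)$ replaced by zero gives $\bar AM\cdot M\ge\mu|M|^2$.

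Outside a single null set we now have $(\sigma(x)-\bar AM)\cdot(\nabla v(x)-M)\ge0$ for all rational $M$, hence for all $M$. Take $M=\nabla v(x)-a\xi$, divide by $a$, and let $a\downarrow0$. Since $\xi$ is arbitrary, $\sigma(x)=\bar A\nabla v(x)$.
\end{proof}

\begin{theorem}\label{T-iter}
Let $J\ge0$ be an integer, let $\delta_0,\dots,\delta_J\ge0$, and let $M_*$ be a matrix with $|M_*|\le\cN$. Let $(u,p)\in H^1(U_{2^J})\times L^2(U_{2^J})$, with $u=M_*x$ on $T_{2^J}$. Suppose that $A$ satisfies (\ref{ell}) and that, for $0\le j\le J$, it has $(K,\delta_j)$-correctors in $U_{2^j}$ and
\begin{equation}\label{hyp}
\begin{gathered}
-\dv(A\nabla u)+\nabla p=\dv f_j\quad\text{in }U_{2^j},\\
\|f_j\|_{U_{2^j}}+\|\dv u-\tr M_*\|_{U_{2^j}}\le\delta_j\big(\|\nabla u\|_{U_{2^j}}+\cN\big).
\end{gathered}
\end{equation}
Then
\[
\|\nabla u\|_{U_1}+\Big\|p-\fint_{U_{2^J}}p\Big\|_{U_1}\le C\exp\Big(C\sum_{j=0}^J\delta_j\Big)\big\{\|\nabla u\|_{U_{2^J}}+\cN\big\}.
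\]
\end{theorem}

\begin{proof}
Let $t_k=\theta^k2^J$ for $0\le k\le n$, where $1\le t_n<1/\theta$. If $t_k=2^j$, write $\epsilon_k=\delta_j$. Put
\[
G_k=\|\nabla u\|_{U_{t_k}}+\cN,\qquad E_k=t_k^{-1}\min_{\ell\in\cP}\|u-M_*x-\ell\|_{U_{t_k}} .
\]
Let $\ell_k$ be the minimizer, and let $M_k=M_*+\nabla\ell_k$. We use Poincar\'e's inequality for $u-M_*x$, subtracting the mean if $U=\R^d$ and using the zero boundary values otherwise. Together with the bound $t|\nabla\ell|\le C\|\ell\|_{U_t}$ for affine $\ell$, it gives
\begin{equation}\label{i1}
E_k+|M_k|\le CG_k,\qquad E_{k+1}+|M_{k+1}-M_k|\le CE_k .
\end{equation}

\emph{Step 1: one scale.} For $k<n$, let $(\phi_k,\pi_k,e_k)$ be correctors for $M_k$ in $U_{t_k}$. The pair
\[
w_k=u-M_*x-\ell_k-\phi_k,\qquad Q_k=p-\pi_k
\]
solves (\ref{w}) in $U_{t_k}$ with $f=f_j-e_k$. By (\ref{c3}), (\ref{hyp}) and (\ref{i1}),
\[
t_k^{-1}\|w_k\|_{U_{t_k}}\le E_k+C\epsilon_kG_k,\qquad
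t_k^{-1}\|\phi_k\|_{U_{t_k}}+\|f\|_{U_{t_k}}+\|\dv w_k\|_{U_{t_k}}\le C\epsilon_kG_k .
\]
If $\epsilon_k\le\delta_*$, Lemma \ref{L-step} gives
\begin{equation}\label{i2}
E_{k+1}\le\tfrac12E_k+C\epsilon_kG_k .
\end{equation}
If $\epsilon_k>\delta_*$, the same inequality follows from (\ref{i1}). In both cases (\ref{Cacc}) gives
\begin{equation}\label{i3}
\|\nabla w_k\|_{U_{t_k/2}}+\Big\|Q_k-\fint_{U_{t_k/2}}Q_k\Big\|_{U_{t_k/2}}\le C(E_k+\epsilon_kG_k).
\end{equation}
Since $\nabla u=\nabla w_k+M_k+\nabla\phi_k$, it follows that
\begin{equation}\label{i4}
G_{k+1}\le\cN+C\big(|M_k|+E_k+\epsilon_kG_k\big).
\end{equation}

\emph{Step 2: the velocity.} Let $X_k=G_0+\sum_{i<k}\epsilon_iG_i$ for $0\le k\le n+1$. Let $k\le n$. Summing (\ref{i2}) gives $\sum_{i\le k}E_i\le CX_k$. Then (\ref{i1}) gives $|M_k|\le CX_k$, and (\ref{i4}) gives $G_k\le CX_k$. Consequently $X_{k+1}\le(1+C\epsilon_k)X_k$, and
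\begin{equation}\label{i5}
\max_{k\le n}G_k+\sum_{k\le n}(E_k+\epsilon_kG_k)\le CX_{n+1}\le CG_0\exp\Big(C\sum_{j=0}^J\delta_j\Big).
\end{equation}
As $\|\nabla u\|_{U_1}\le CG_n$, this is the estimate for the velocity.

\emph{Step 3: the pressure.} Fix $\zeta\in C_0^\infty(U_{1/2})$ with $\int\zeta=1$. Put $\zeta_k=t_k^{-d}\zeta(\cdot/t_k)$ and $P_k=\int\zeta_kp$. The function $\zeta_{k+1}-\zeta_k$ has integral zero and is supported in $U_{t_k/2}$. We write $p=Q_k+\pi_k$, and apply (\ref{i3}) to $Q_k$ and (\ref{c4}) to $\pi_k$. This gives
\[
|P_{k+1}-P_k|\le C(E_k+\epsilon_kG_k).
\]
By (\ref{Necas}) and (\ref{hyp}) we also have $\|p-P_k\|_{U_{t_k}}\le C(1+\epsilon_k)G_k$. Finally,
\[
\Big\|p-\fint_{U_{t_0}}p\Big\|_{U_1}\le C\|p-P_n\|_{U_{t_n}}+\sum_{k<n}|P_{k+1}-P_k|+\|p-P_0\|_{U_{t_0}},
\]
and the right side is bounded by means of (\ref{i5}).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

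We prove the interior and boundary estimates together. In the interior case we translate $x_0$ to $0$ and take $U=\R^d$, $\psi=0$, $h=0$ and $\Omega_t=B(0,t)$. Replace $u_\e$, $p_\e$ and $A(\cdot/\e)$ by $u=r^{-1}u_\e(r\,\cdot)$, $p=p_\e(r\,\cdot)$ and $A(r\cdot/\e)$, and rescale the data and $\psi$ accordingly. This reduces the proof to the case $r=\e=1$. Choose $J\ge0$ with $2^J\le R<2^{J+1}$, and let
\[
\cN=C_d\big\{\mathcal D_R(\Omega_R)+\|\nabla h\|_{L^\infty(\Omega_R)}+R^\alpha[\nabla h]_{C^{0,\alpha}(\Omega_R)}\big\}.
\]
With $\mathbf e=(0,\dots,0,1)$, define
\[
v=(u-h)\circ\Psi+\nabla h(0)x,\qquad M_*=\nabla h(0)+\big(g(0)-\dv h(0)\big)\mathbf e\otimes\mathbf e .
\]
Then $v=M_*x$ on $T_R$ and $\tr M_*=g(0)$. Also $|M_*|\le\cN$ if $C_d$ is large enough. The functions $|\nabla v|+\cN$ and $|(\nabla u)\circ\Psi|+\cN$ are pointwise comparable.

Let $t=2^j\le R$. By (\ref{flat}),
\begin{equation}\label{r1}
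|\nabla v-(\nabla u)\circ\Psi|+|\dv v-\tr M_*|\le C(t/R)^\alpha(|\nabla v|+\cN)\qquad\text{in }U_t .
\end{equation}
Solving a Dirichlet problem for the Laplacian, we write $\tilde F=\dv G$ in $U_t$, where
\[
\|G\|_{U_t}\le Ct\|F\|_{\Omega_t}\le C(t/R)^\alpha\cN .
\]
Let $c=\fint_{\Omega_t}p$ and $\sigma=A\nabla u-(p-c)I+f-f(0)$, so that $-\dv\sigma=F$. By (\ref{Necas}),
$\|p-c\|_{\Omega_t}\le C(\|\nabla v\|_{U_t}+\cN)$. By (\ref{Piola}), $-\dv(\tilde A\nabla v)+\nabla\tilde p=\dv f_j$ in $U_t$, where
\[
f_j=G+\tilde\sigma(\nabla\Psi)^{-T}-\tilde A\nabla v+(\tilde p-c)I .
\]
These bounds, together with (\ref{flat}) and (\ref{r1}), give
\[
\|f_j\|_{U_t}\le C(t/R)^\alpha\big(\|\nabla v\|_{U_t}+\cN\big).
\]

In view of Lemma \ref{L-loc}, Theorem \ref{T-iter} applies to $\tilde A$ and $(v,\tilde p)$ with the numbers $C\delta_j$, where $\delta_j$ is given by (\ref{delta}). Summing geometric series, we have
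\[
\sum_{j=0}^J\delta_j\le C+C\sum_{j=0}^J\rho_A(2^j).
\]
Since $\Psi$ preserves volume, we obtain
\[
\|\nabla u\|_{\Omega_1}+\Big\|p-\fint_{\Omega_{2^J}}p\Big\|_{\Omega_1}\le C\exp\Big(C\sum_{j=0}^J\rho_A(2^j)\Big)\big\{\|\nabla u\|_{\Omega_R}+\cN\big\}.
\]
By (\ref{Necas}) in $\Omega_R$, the averages of $p$ over $\Omega_{2^J}$ and $\Omega_R$ differ by at most $C(\|\nabla u\|_{\Omega_R}+\cN)$. Theorem \ref{T3} is proved. \qed

\section{Entropy and proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

In this section we count the scales on which $\rho_A$ is large. We then prove the two main estimates and Corollary \ref{C}.

\begin{lemma}\label{L-ent}
If $A$ satisfies (\ref{ell}), then for every $r\ge1$,
\[
\sum_{j=0}^\infty\rho_A(2^jr)\le C\big(1+\cE(A)\big),
\]
where $C$ depends only on $d$ and $\mu$.
\end{lemma}

\begin{proof}
We may assume $\cE(A)<\infty$. Since $N_A$ is nonincreasing, $N_A(\eta)<\infty$ for all $\eta>0$. Fix $\eta$, and call $j$ \emph{active} if $\rho_A(2^jr)>2C_d\eta$, with $C_d$ as in (\ref{mono}). For each active $j$ there is $y_j$ such that
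\begin{equation}\label{active}
|y_j|\le2^{j+1}r,\qquad\|A^{y_j}-A^z\|_{s,1}>2\eta\quad\text{for all }|z|\le2^jr .
\end{equation}
Fix $j_0=j_0(d)$ with $2^{j_0}\ge2\sqrt d$. Let $\mathcal I$ be a finite set of active indices $j\ge j_0$, all congruent modulo $3$. For $S\subset\mathcal I$ put $y_S=\sum_{j\in S}y_j$.

Take $N_A(\eta)$ points $x_i$ as in (\ref{cover}). We claim that no $x_i$ can serve for both $y_S$ and $y_{S'}$ if $S\ne S'$. Otherwise, by the translation invariance of the norm, there are $z,z'\in Y$ with
\[
\|A^{y_S-z}-A^{y_{S'}-z'}\|_{s,1}\le2\eta .
\]
Let $j$ be the largest element of the symmetric difference of $S$ and $S'$; say $j\in S$. Translating once more, we get $\|A^{y_j}-A^{z''}\|_{s,1}\le2\eta$, where $z''=y_j-y_S+y_{S'}+z-z'$. But
\[
|z''|\le\sum_{k\ge1}2^{j-3k+1}r+\sqrt d\le\big(\tfrac27+\tfrac12\big)2^jr,
\]
which contradicts (\ref{active}).

It follows that $2^{\#\mathcal I}\le N_A(\eta)$. Hence there are at most $j_0+3\log_2N_A(\eta)$ active indices. There are none if $\eta\ge1/\mu$. Therefore
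\[
\sum_{j\ge0}\rho_A(2^jr)=2C_d\int_0^{1/\mu}\#\{j:\rho_A(2^jr)>2C_d\eta\}\,d\eta
\le C\int_0^{1/\mu}\big(1+\log N_A(\eta)\big)\,d\eta .
\]
As $N_A$ is nonincreasing, the last integral is at most $\mu^{-1}(1+\cE(A))$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Apply Theorem \ref{T3}, and then Lemma \ref{L-ent} with $r/\e\ge1$ in place of $r$. Rigid motions are allowed because they preserve (\ref{ell}), $\rho_A$ and the form of (\ref{Stokes}).

For any $r>0$, the matrix $A_r=A(r\,\cdot)$ satisfies $N_{A_r}\le N^*_{A_r}=N_A^*$. Lemma \ref{L-ent} for $A_r$ then gives $\sum_{j\ge0}\rho_A(2^jr)\le C(1+\cE^*(A))$. Hence (\ref{int}) and (\ref{bdy}) hold for all $0<r<R$ if $\cE(A)$ is replaced by $\cE^*(A)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
To get (\ref{pt}), use the last statement in $B(x,R/2)$, where $x\in B_{R/2}$ is a Lebesgue point of $\nabla u_\e$ and $p_\e$, and let $r\to0$. The averages of $p_\e$ over $B(x,R/2)$ and $B_R$ are compared by (\ref{Necas}).

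For the entropy bounds we use the following observation, where $N$ is $N_A$ or $N_A^*$. Suppose that $\eta_k\to0$, that $c_k$ is nondecreasing, and that $\log N(\eta)\le c_k$ whenever $\eta>\eta_k$, $k\ge0$. Then $\log N(\eta)\le c_0+\sum_k(c_{k+1}-c_k)\mathbf 1_{\{\eta\le\eta_k\}}$, and so
\begin{equation}\label{layer}
\int_0^1\log N\le c_0+\sum_{k\ge0}(c_{k+1}-c_k)\eta_k .
\end{equation}

(a) Divide $\R^n/\Z^n$ into $2^{kn}$ cubes of side $2^{-k}$. For each cube that meets $\Lambda\Z^d$, choose $x_i\in\Z^d$ with $\Lambda x_i$ in that cube. Write $x=l+z$ with $l\in\Z^d$ and $z\in Y$. If $\Lambda x_i$ and $\Lambda l$ lie in the same cube, then $\|A^x-A^{x_i+z}\|_\infty\le\omega(2^{-k})$. So (\ref{layer}) applies with $c_k=kn\log2$ and $\eta_k=\omega(2^{-k})$, and the series converges. If $\cA$ is independent of $y$, the same argument with $\R^d$ in place of $\Z^d$ and $z=0$ bounds $N_A^*$.

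(b) Classify $x\in\R^d$ according to the cube of side $4^{-k}$ in $(\R^d/\Z^d)^{2^k}$ that contains $(\Lambda_jx)_{j\le2^k}$, and choose one point from each class. Then (\ref{layer}) applies to $N_A^*$ with
\[
c_k=dk2^k\log4,\qquad\eta_k=C4^{-k}\sum_nna_n+2\sum_{n>2^k}a_n .
\]
Hence $\cE^*(A)\le C\sum_k(k+1)2^k\eta_k\le C\sum_nn\log(n+1)\,a_n$.

(c) Since $b_j$ is bounded, periodic and locally of bounded variation, $\int_Y|b_j^a-b_j^{a'}|^s\le C|a-a'|$. Each ellipsoid $\Lambda_jB(x,1)$ contains a concentric unit ball. So the average over it of a nonnegative 1-periodic function is at most a dimensional constant times the average over $Y$. Classify $x$ according to the cube of side $2^{-k}$ in $(\R^d/\Z^d)^n$ that contains $(\Lambda_jx)_{j\le n}$. Then (\ref{layer}) applies with $c_k=knd\log2$ and $\eta_k=C2^{-k/s}$.

(d) Take the points of $\Z^d\cap[-2^k,2^k]^d$ as the $x_i$. Then (\ref{layer}) applies with $c_k=(k+2)d\log2$ and $\eta_k=\rho_A^*(2^k)$. The series converges because $\rho^*_A$ is nonincreasing and satisfies (d).
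\end{proof}

\section{Counterexamples and proof of Theorem \ref{T4}}\label{S7}

In this section we build $A$ as a uniform limit of periodic matrices with growing periods. At each step we multiply an exact solution by a slowly varying radial factor, and change the coefficients slightly so that the result is again an exact solution. We write $\|v\|_{W^{1,\infty}}=\|v\|_\infty+\|\nabla v\|_\infty$. Constants depend only on $d$.

\begin{lemma}\label{L-ex}
Let $0=m_0\le m_1\le\cdots$ be integers with $\sum_k2^{-k}m_k=\infty$, and let $R_k=2^{m_k}$. There are smooth $A_k$, $v_k$, $p_k$ on $\R^d$ and numbers $K_k\to\infty$ such that:
\begin{enumerate}
\item[(1)] $A_k$, $\nabla v_k$ and $p_k$ are $R_k\Z^d$-periodic, $v_k(0)=0$, $|\nabla v_k|\ge\frac12+2^{-k-1}$, and
\[
-\dv(A_k\nabla v_k)+\nabla p_k=0,\qquad\dv v_k=0\qquad\text{in }\R^d;
\]
\item[(2)] $A_0=\mathrm{Id}$, $\|A_k-A_{k-1}\|_{W^{1,\infty}}\le2^{-k-2}$, and $A_k=A_{k-1}$ in $B(0,R_{k-1})$;
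\item[(3)] $|\nabla v_k|=p_k=K_k$ in $B(0,1)$;
\item[(4)] the mean $I_k$ of $|\nabla v_k|^2+p_k^2$ over a period cell is at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $v_0=(x_2,0,\dots,0)$, $p_0=1$ and $K_0=1$. Put
\[
\Theta_k=\|\nabla v_k\|_{W^{1,\infty}}+\|p_k\|_{W^{1,\infty}} .
\]
Suppose that (1)--(3) hold up to step $k-1$, with $K_{k-1}\ge1$. Write $v=v_{k-1}$, $p=p_{k-1}$, $\Theta=\Theta_{k-1}\ge1$, and $n_k=(m_k-m_{k-1}-2)_+$. Let $\gamma_k=c\,2^{-k}\Theta^{-2}$, where $c=c(d)\in(0,\frac14)$ is chosen below. If $n_k=0$ we change nothing. So assume $n_k\ge1$.

\emph{Step 1: the radial factor.} Fix a smooth $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$, $\vartheta=1$ on $[1,\infty)$, and $0\le\vartheta'\le2$. Define $\chi\ge1$ and $b$ by
\[
\log_2\chi(x)=\gamma_kn_k\,\vartheta\Big(\frac1{n_k}\log_2\frac{R_k}{4|x|}\Big),\qquad b=\nabla\log\chi .
\]
Then $\chi=2^{\gamma_kn_k}$ for $|x|\le R_{k-1}$, and $\chi=1$ for $|x|\ge R_k/4$. In particular $b=0$ in $B(0,1)$. Also,
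\begin{equation}\label{b}
\chi\le\max\Big\{1,\Big(\frac{R_k}{4|x|}\Big)^{2\gamma_k}\Big\},\qquad|\nabla^jb|\le C\gamma_k|x|^{-1-j}\quad(j=0,1,2).
\end{equation}

For a smooth divergence-free vector field $X$, set
\[
\bar X(x)=\int_0^1t^{d-2}X(tx)\,dt,\qquad\mathcal TX=X+(x\cdot b)\bar X-(\bar X\cdot b)x .
\]
We have $\sum_l\partial_l(\bar X_ix_l-\bar X_lx_i)=\int_0^1\partial_t\big(t^{d-1}X_i(tx)\big)\,dt=X_i$. Hence
\[
\chi(\mathcal TX)_i=\sum_l\partial_l\big[\chi(\bar X_ix_l-\bar X_lx_i)\big].
\]
The bracket is skew in $(i,l)$, so $\chi\mathcal TX$ is divergence-free.

\emph{Step 2: the new solution.} We apply $\mathcal T$ to $v$ and to the rows of $\sigma=A_{k-1}\nabla v-pI$. Put
\[
u=\chi\mathcal Tv,\qquad W=\chi^{-1}\nabla u,\qquad V=\mathcal T\sigma+pI-A_{k-1}W .
\]
We have $|v|+|\bar v|\le2\Theta|x|$ and $\|\nabla\bar v\|_{W^{1,\infty}}+\|\bar\sigma\|_{W^{1,\infty}}\le C\Theta$. By (\ref{b}), the function $z=\mathcal Tv-v$ satisfies $|z|\le C\gamma_k\Theta|x|$ and $\|\nabla z\|_{W^{1,\infty}}\le C\gamma_k\Theta$. Since
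\[
W-\nabla v=\nabla z+(v+z)\otimes b,\qquad V=(\mathcal T\sigma-\sigma)-A_{k-1}(W-\nabla v),
\]
we obtain
\[
\|W-\nabla v\|_{W^{1,\infty}}+\|V\|_{W^{1,\infty}}\le C\gamma_k\Theta .
\]
For small $c$ the right side is at most $2^{-k-1}$. Then $|\nabla u|\ge|W|\ge\frac12+2^{-k-1}$ and $|W|\le(1+2^{-k})|\nabla v|$. Define
\[
A'\xi=\frac{W\cdot\xi}{|W|^2}\,V .
\]
Decreasing $c$ if necessary, we have $\|A'\|_{W^{1,\infty}}\le C\gamma_k\Theta^2\le2^{-k-2}$. Moreover,
\[
(A_{k-1}+A')\nabla u-\chi pI=\chi\mathcal T\sigma .
\]
By Step 1, $(u,\chi p)$ solves the homogeneous Stokes system with coefficients $A_{k-1}+A'$.

The functions $A'$, $u-v$ and $\chi p-p$ vanish for $|x|>R_k/4$. We obtain $A_k$, $v_k$, $p_k$ by adding all their $R_k\Z^d$-translates to $A_{k-1}$, $v$, $p$, respectively. The translates have disjoint supports and $R_{k-1}$ divides $R_k$, so (1) holds. In $B(0,R_{k-1})$ we have $b=0$, and hence $V=0$ and $u=2^{\gamma_kn_k}v$. This gives (2) and (3), with $K_k=2^{\gamma_kn_k}K_{k-1}$.

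\emph{Step 3: the averages stay bounded.} Divide the cell $Y_k=[-R_k/2,R_k/2]^d$ into cubes of side $R_{k-1}$. Since $|b|\le C\gamma_k/R_{k-1}$, on each cube we have $\sup\chi\le e^{C\gamma_k}\inf\chi$. By (\ref{b}), $\fint_{Y_k}\chi^2\le1+C\gamma_k$. Therefore
\[
I_k\le(1+2^{-k})^2\fint_{Y_k}\chi^2\big(|\nabla v|^2+p^2\big)\le(1+C2^{-k})I_{k-1},
\]
which proves (4).

\emph{Step 4: $K_k\to\infty$.} We have
\[
\Theta_k\le\|\chi\|_{W^{1,\infty}}(\Theta+2^{-k-1})\le(1+C2^{-k})2^{\gamma_kn_k}\Theta_{k-1},
\]
and so $\Theta_k\le CK_k$. Suppose that the nondecreasing sequence $K_k$ is bounded. Then $\Theta_k$ is bounded, and $\gamma_k\ge c'2^{-k}$ for some $c'>0$. Thus $\log_2K_k\ge c'\sum_{i\le k}2^{-i}n_i$. This tends to infinity, because $\sum_i2^{-i}(m_i-m_{i-1})=\frac12\sum_i2^{-i}m_i=\infty$. We have reached a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Let $(m_k)$ be as in Lemma \ref{L-ex}, and let $A=\lim A_k$. Note that $R_k\to\infty$. By (2), $A$ is Lipschitz, $\|A-A_k\|_\infty\le2^{-k-2}$, and $A=A_k$ in $B(0,R_k)$. So $A$ is smooth and uniformly almost-periodic, and it satisfies (\ref{ell}) with $\mu=1/2$. For $\e=1/R_k$, the pair
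\[
u_\e=\e v_k(\cdot/\e),\qquad p_\e=p_k(\cdot/\e)
\]
solves (\ref{Stokes}) in $B(0,1)$ with zero data. Assertion (ii) follows from (3) and (4).

It remains to choose $m_k$. If $x-z\in R_k\Z^d$, then $\|A^x-A^z\|_\infty\le2^{-k-1}$. Hence
\begin{equation}\label{last}
N_A(\eta)\le R_k^d\ \text{ for }\eta\ge2^{-k-1},\qquad\rho^*_A(t)\le2^{-k-1}\ \text{ for }t\ge\sqrt dR_k .
\end{equation}
For (i), take $m_k=\lfloor\mathcal H(2^{-k})/d\rfloor$ for $k\ge1$. Then $\sum2^{-k}m_k=\infty$. For $k\ge0$ and $2^{-k-1}\le\eta\le2^{-k}$ we get $\log N_A(\eta)\le\mathcal H(2^{-k})\le\mathcal H(\eta)$.

For the last assertion, take $m_k=\#\{i\ge1:\varrho(\sqrt d\,2^i)\ge2^{-k}\}$ for $k\ge1$. Then
\[
\sum_k2^{-k}m_k\ge\tfrac12\sum_{i\ge1}\varrho(\sqrt d\,2^i)=\infty .
\]
If $\sqrt dR_k\le t<\sqrt dR_{k+1}$, then $m_{k+1}\ge1$. By (\ref{last}), it follows that $\varrho(t)\ge\varrho(\sqrt dR_{k+1})\ge2^{-k-1}\ge\rho_A^*(t)$.
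\end{proof}

\section{Second-order elliptic systems}\label{S8}

In this section we record the elliptic version of the results, which was used in the comparison with \cite{AS,NWXZ,SXZ}.

\begin{theorem}
Let $l\ge1$, and let $A(y)$ act on $\R^{l\times d}$ and satisfy (\ref{ell}). Theorems \ref{T1}, \ref{T2}, \ref{T3}, \ref{T4} and Corollary \ref{C} hold for $\R^l$-valued solutions of
\[
-\dv(A(x/\e)\nabla u_\e)=F+\dv f,
\]
with all terms containing $p_\e$ or $g$ deleted. The constants and the exponent $s$ may also depend on $l$.
\end{theorem}

\begin{proof}
In (\ref{symbols}), drop the factor $I-n\otimes n$ and set $\Pi=0$. Then $\Gamma(\xi)$ is still an orthogonal projection, and (\ref{const}) holds without the identity $\dv\phi=0$. In Sections \ref{S2}--\ref{S5}, set every pressure equal to zero and delete every term or condition that involves the divergence of a velocity or of a corrector. Let $\cP$ consist of all affine maps into $\R^l$ that vanish on $\partial U$, and take $M_*=\nabla h(0)$. Then (\ref{Cacc}) and (\ref{C2}) are the classical estimates for elliptic systems, and (\ref{Necas}) and Step 3 in the proof of Theorem \ref{T-iter} are not needed. The other steps are unchanged. The entropy bounds in Section \ref{S6} do not involve the equation. In Section \ref{S7}, start from a linear map $v_0$ with $|\nabla v_0|=1$, take $p_k=0$, omit the statements about $p_k$ and $\dv v_k$, and define $u=\chi v$, so that $z=0$.
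\end{proof}

\end{document}
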